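\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\bR{{\mathbb R}}
\def\ham{{\mathfrak{ham}}}
\def\fsp{{\mathfrak{sp}}}
\def\fg{{\mathfrak g}}
\def\lra{{\longrightarrow}}
\def\La{{\Lambda}}

\begin{document}

\title[The Gel'fand-Kalinin-Fuks class]
{The Gel'fand-Kalinin-Fuks class and the Euler derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gel'fand-Fuks cohomology, Hamiltonian vector fields,
transversely symplectic foliation, leaf cohomology}
\subjclass[2020]{Primary 57R32; Secondary 17B56, 17B66}

\begin{abstract}
Kotschick and Morita determined, up to weight $10$, the relative cohomology of
the formal Hamiltonian vector fields on the plane that vanish at the origin, and
showed that the Gel'fand-Kalinin-Fuks class is the product of a leaf cohomology
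class and the symplectic class $\omega$. We prove their theorem without a computer.
A short argument with the Euler derivation shows that every relative class of
non-zero weight factors in this way. The cohomology groups are then found by a
hand calculation whose largest step is a $4\times4$ determinant.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ham_2$ be the Lie algebra of formal Hamiltonian vector fields on the
symplectic plane, and let $\ham_2^0$ be the subalgebra of fields vanishing at the
origin. Both contain $\fsp=\fsp(2,\bR)$. Their Gel'fand-Fuks cohomology relative
to $\fsp$, with real coefficients, is graded by degree and by weight. It yields
characteristic classes of transversely symplectic foliations of codimension two,
in de Rham cohomology for $\ham_2$ and in leaf cohomology for $\ham_2^0$.
Kontsevich \cite{K} connected the two by multiplication with the symplectic class,
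\begin{equation}\label{eq:K}
\wedge\omega\colon H^r_{GF}(\ham_2^0,\fsp)_{w+2}\ \lra\ H^{r+2}_{GF}(\ham_2,\fsp)_w\ .
\end{equation}

In 1972, Gel'fand, Kalinin and Fuks \cite{GKF} found by computer that
$H^7_{GF}(\ham_2,\fsp)_8$ is one-dimensional. Its generator is the class $GKF$.
Metoki \cite{Metoki} later found a class of degree $9$ and weight $14$.
Kotschick and Morita \cite{KM} computed $H^*_{GF}(\ham_2^0,\fsp)$ in weights at
most $10$ and proved that $GKF$ lies in the image of \eqref{eq:K}. Their proof
compares coboundary matrices, of sizes up to $14\times18$, which go back to
Metoki's computer calculation. Mikami gave a second proof of the factorization
\cite{M1}, and proved the corresponding statement for the Metoki class \cite{M2},
both by Gr\"obner basis computations on a machine. For computations in higher
weights see \cite{MKN}.

We give a proof of the theorem of Kotschick and Morita that can be checked by hand.
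It has two parts. First we show that \eqref{eq:K} is onto for every $w\neq0$.
This requires no knowledge of either side, and it removes the need to compute any
coboundary matrix for $\ham_2$. Then we determine the cohomology of $\ham_2^0$ up to
weight $10$ by evaluating the cocycle equation on a few tuples of monomials.
None of the earlier computations is assumed, not even the one in \cite{GKF}.

The first part is modelled on the classical fact that an inner grading forces
cohomology into weight zero \cite{F}. The Euler derivation of $\ham_2$ is not inner,
and we show that the resulting error is a multiple of $\omega$. The tools are
standard: the passage from trivial to coadjoint coefficients \cite{F}, and a
form of Shapiro's lemma, which we prove with the Koszul complex. In the second part
we sort cochains by type as in \cite{KM}, where the dimensions in
Table~\ref{tab:1} also appear.

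\section{Relative cochains of formal Hamiltonian vector fields}

Write $P=\bR[x,y]=\bigoplus_{k\geq0}V_k$, where $V_k$ consists of the homogeneous
polynomials of degree $k$, and put $\{f,g\}=f_xg_y-f_yg_x$. Then $\ham_2$ is the
completion of $\fg=P/\bR=\bigoplus_{k\geq1}V_k$. The subalgebra $\ham_2^0$
corresponds to $k\geq2$, and $\fsp=V_2$. Each $V_k$ is an irreducible $\fsp$-module,
so $\{V_i,V_j\}=V_{i+j-2}$ for $i,j\geq1$.

Give $V_k^*$ the \emph{weight} $k-2$, and put
$U=\La(V_3^*\oplus V_4^*\oplus\cdots)$. The relative cochain complexes of
$\ham_2^0$ and $\ham_2$ are
$$
A=U^{\fsp}\qquad\text{and}\qquad C=(\La V_1^*\otimes U)^{\fsp}\ ,
$$
respectively, with differential
$$
du(f_0,\dots,f_r)=\sum_{i<j}(-1)^{i+j}
u(\{f_i,f_j\},f_0,\dots,\widehat{f_i},\dots,\widehat{f_j},\dots,f_r)\ .
$$
Superscripts denote degrees and subscripts denote weights. The subcomplexes
$A_w$ and $C_w$ are finite-dimensional. They vanish for odd $w$, since
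$-1\in\mathrm{Sp}(2,\bR)$ acts by $(-1)^w$.

The cocycle $\omega(f,g)=\{f,g\}(0)$ spans $C_{-2}=\La^2V_1^*$. Multiplication by
$\omega$ annihilates every cochain containing a factor from $V_1^*$. Hence
\begin{equation}\label{eq:sub}
\wedge\omega\colon A\ \lra\ \omega\wedge C\quad
\text{is an isomorphism of complexes.}
\end{equation}
Its composite with the inclusion into $C$ induces \eqref{eq:K}.

The \emph{type} of a cochain records the degrees of its arguments. For example,
$(3347)$ denotes the summand $(\La^2V_3^*\otimes V_4^*\otimes V_7^*)^{\fsp}$ of $A$.
A component of $du$ depends only on those components of $u$ whose types are
obtained from its own by replacing two entries $i,j$ with $i+j-2$.

Subtracting $2$ from each entry identifies the types of weight $w$ with the
partitions of $w$. Their dimensions follow from the rules (see \cite{FH})
\begin{equation}\label{eq:CG}
\begin{gathered}
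V_k\otimes V_l=V_{k+l}\oplus V_{k+l-2}\oplus\cdots\oplus V_{|k-l|}\ ,\qquad
V_k^*\cong V_k\ ,\\
\La^2V_k=V_{2k-2}\oplus V_{2k-6}\oplus\cdots\ ,\qquad
\La^jV_k\cong\La^{k+1-j}V_k\ ,\\
\La^3V_5=V_9\oplus V_5\oplus V_3\ .
\end{gathered}
\end{equation}
Table~\ref{tab:1} lists all the non-zero summands for $0<w\leq10$. A subscript
gives the dimension when this is greater than one.

\begin{table}[ht]
\caption{The complexes $A_w$}\label{tab:1}
\begin{tabular}{|c|c|l|c|}
\hline
$w$ & degree & types & dim\\
\hline
$2$ & $2$ & $(33)$ & $1$\\
\hline
$4$ & $3$ & $(334)$ & $1$\\
 & $4$ & $(3333)$ & $1$\\
\hline
$6$ & $2$ & $(55)$ & $1$\\
 & $3$ & $(345)$ & $1$\\
\hline
$8$ & $3$ & $(347)\ (356)\ (446)\ (455)$ & $4$\\
 & $4$ & $(3346)\ (3355)_2\ (3445)_2$ & $5$\\
 & $5$ & $(33345)$ & $1$\\
\hline
$10$ & $2$ & $(77)$ & $1$\\
 & $3$ & $(358)\ (367)\ (457)$ & $3$\\
 & $4$ & $(3348)\ (3357)\ (3447)\ (3456)_4\ (3555)\ (4446)$ & $9$\\
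 & $5$ & $(33347)\ (33356)\ (33446)_3\ (33455)_4\ (34445)_2\ (44444)$ & $12$\\
 & $6$ & $(333355)\ (333445)_2\ (334444)$ & $4$\\
\hline
\end{tabular}
\end{table}

\section{Statements of the main results}

Our goal is the following theorem, which is Theorem~2 of \cite{KM}.

\begin{theorem}[{\bf Kotschick-Morita}]\label{th:main}
For $w\leq10$, the group $H^r_{GF}(\ham_2^0,\fsp)_w$ is one-dimensional if
$(r,w)$ is $(0,0)$, $(2,2)$ or $(5,10)$, and is zero otherwise. The three maps
\begin{align*}
\wedge\omega\colon H^0_{GF}(\ham_2^0,\fsp)_0&\ \lra\
H^2_{GF}(\ham_2,\fsp)_{-2}=\bR\,\omega\ ,\\
\wedge\omega\colon H^2_{GF}(\ham_2^0,\fsp)_2&\ \lra\
H^4_{GF}(\ham_2,\fsp)_0=\bR\,p_1\ ,\\
\wedge\omega\colon H^5_{GF}(\ham_2^0,\fsp)_{10}&\ \lra\
H^7_{GF}(\ham_2,\fsp)_8=\bR\,GKF
\end{align*}
are isomorphisms. In particular, the Pontrjagin class $p_1$ and the class $GKF$
are each the product of a leaf cohomology class with $\omega$.
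\end{theorem}

The factorization of $GKF$ is a special case of a general fact.

\begin{theorem}\label{th:onto}
Kontsevich's homomorphism \eqref{eq:K} is surjective for all $r$ and all $w\neq0$.
\end{theorem}

As by-products we recover the computation of \cite{GKF} in positive weights and
the existence of the factorization found in \cite{M2}.

\begin{corollary}\label{cor}
For $1\leq w\leq8$, the only non-zero group $H^r_{GF}(\ham_2,\fsp)_w$ is
$H^7_{GF}(\ham_2,\fsp)_8\cong\bR$. The Metoki class equals $\eta'\wedge\omega$ for some
$\eta'\in H^7_{GF}(\ham_2^0,\fsp)_{16}$.
\end{corollary}

\section{Proofs of the main results}

We begin with Theorem~\ref{th:onto}. The Lie algebra $\fg$ acts on $P$ by the
Poisson bracket, and hence on $M=\bigoplus_{k\geq0}V_k^*$. Let $\delta\in M$ be
evaluation at the origin. The relative cochains with values in $M$ form the complex
$$
C(M)=(\La V_1^*\otimes U\otimes M)^{\fsp}\ ,
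$$
which is again finite-dimensional in each weight. We write its elements as
functions $\gamma(f_1,\dots,f_r;\varphi)$, with $f_i\in\fg$ and $\varphi\in P$.
The differential is the one above, plus the terms
$-\sum_i(-1)^i\gamma(f_0,\dots,\widehat{f_i},\dots,f_r;\{f_i,\varphi\})$.

\begin{lemma}\label{lem}
Every cocycle in $C(M)$ is cohomologous to one of the form
$\omega\wedge u\otimes\delta$ with $u\in A$.
\end{lemma}

\begin{proof}
Grade $C(M)$ by the degree $p\in\{0,1,2\}$ in $\La V_1^*$. Then $d=d_0+d_1$, where
$d_0$ preserves $p$ and $d_1$ raises it by one. The operator $d_1$ is the Koszul
differential of the abelian Lie algebra $V_1$ with coefficients in $U\otimes M$.
Here $V_1$ acts on $U$ through its action on $\fg/(V_1\oplus V_2)$.

The action of $V_1$ on $P$ is by partial derivatives, so $M$ is the free module on
$\delta$ over the polynomial ring $S(V_1)$. A monomial $m\in S(V_1)$ sends
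$u\otimes\delta$ to $u\otimes m\delta$ plus terms with fewer derivatives of $\delta$.
Thus $U\otimes M$ is free on $U\otimes\delta$. Consequently the Koszul complex is
exact at $p=0$ and $p=1$, and at $p=2$ the space $\omega\wedge U\otimes\delta$ is a
complement to the image of $d_1$. By complete reducibility, the same holds after
taking $\fsp$-invariants.

Let $\gamma=\gamma_0+\gamma_1+\gamma_2$ be a cocycle. After subtracting the coboundary
of a cochain with $p=1$, we have $\gamma_2=\omega\wedge u\otimes\delta$ with $u\in A$.
Since $V_k$ annihilates $\delta$ for $k\geq2$, the part of $d\gamma=0$ with $p=2$ reads
$$
d_1\gamma_1+\omega\wedge du\otimes\delta=0\ .
$$
The two terms lie in complementary subspaces, so $d_1\gamma_1=0$. Subtracting the
coboundary of a cochain with $p=0$, we can therefore make $\gamma_1=0$ without
changing $\gamma_2$. Now $d\gamma=0$ gives $d_1\gamma_0=0$, and so $\gamma_0=0$.
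\end{proof}

\begin{proof}[Proof of Theorem \ref{th:onto}]
Regard the Euler derivation as a $1$-cochain $\varepsilon\colon\fg\to P$, given by
$\varepsilon(f)=(k-2)f$ for $f\in V_k$, $k\geq1$. It is $\fsp$-invariant and vanishes on
$\fsp$, so it is a relative cochain. For $f\in V_k$ and $g\in V_l$,
$$
d\varepsilon(f,g)=(k+l-4)\{f,g\}-\varepsilon\bigl(\{f,g\}\bmod\bR\bigr)\ .
$$
This is zero unless $k=l=1$, in which case it is $-2\{f,g\}$. Hence
$d\varepsilon=-2\,\omega\otimes1$.

Multiplying by $\varepsilon$ and using the invariant pairing $P\otimes M\to\bR$,
we obtain a map $T\colon C(M)\to C$,
$$
T\gamma(f_0,\dots,f_r)=\sum_i(-1)^i
\gamma(f_0,\dots,\widehat{f_i},\dots,f_r;\varepsilon(f_i))\ .
$$
The Leibniz rule gives
\begin{equation}\label{eq:L}
d\,T\beta+T\,d\beta=-2\,\omega\wedge\beta(\,\cdot\,;1)\qquad(\beta\in C(M))\ .
\end{equation}
Also $T(\omega\wedge u\otimes\delta)=0$, because $\varepsilon(f)$ always vanishes at
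the origin.

Now let $z\in C_w$ be a cocycle. Define $Dz\in C(M)$ by
$$
Dz(f_1,\dots,f_r;\varphi)=z(\varphi\bmod\bR,f_1,\dots,f_r)\ .
$$
The formulae for the differentials give $dDz=-Ddz=0$. Moreover
$$
TDz(f_0,\dots,f_r)=\sum_i z(f_0,\dots,\varepsilon(f_i),\dots,f_r)
=w\,z(f_0,\dots,f_r)\ .
$$
By Lemma~\ref{lem} we can write $Dz=\omega\wedge u\otimes\delta+d\beta$, with all terms
of weight $w$. Applying $T$ and using \eqref{eq:L}, we find
$$
w\,z=-2\,\omega\wedge\beta(\,\cdot\,;1)-d\,T\beta\ .
$$
So for $w\neq0$ the class of $z$ contains a cocycle in $\omega\wedge C$.
By \eqref{eq:sub}, this cocycle is the product of $\omega$ with a cocycle of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The letters $a,b,c,e,f,g$ will denote elements of $V_3,V_4,V_5,V_6,V_7,V_8$,
respectively. We put
$$
a_i=x^{3-i}y^i\ ,\qquad b_j=x^{4-j}y^j\ ,\qquad c_k=x^{5-k}y^k\ .
$$
The invariant pairing on $V_k$ is normalized by
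$\langle x^iy^j,x^jy^i\rangle=(-1)^j\,i!\,j!$, the other pairings of monomials being zero.

\medskip\noindent
\emph{Weights at most $6$.}
We have $A_w=0$ for $w<0$, $A_0=\bR$, and $A_2=\bR\theta$, where $\theta\in(33)$ is the
invariant symplectic form on $V_3$. This gives the classes in degrees $0$ and $2$.

For $k=3,4$, the wedge product of a basis $v_0,\dots,v_k$ of $V_k$ is an invariant
chain. Its boundary is
$$
\sum_{i<j}\pm\{v_i,v_j\}\otimes
v_0\wedge\cdots\widehat{v_i}\cdots\widehat{v_j}\cdots\wedge v_k
\ \in\ V_{2k-2}\otimes\La^{k-1}V_k\ .
$$
This is non-zero, since the second factors are linearly independent and the bracket
is non-zero. By complete reducibility, some invariant cochain is non-zero on it.
Thus the components
\begin{equation}\label{eq:top}
(334)\lra(3333)\qquad\text{and}\qquad(4446)\lra(44444)
\end{equation}
of $d$ are isomorphisms. In particular $A_4$ is acyclic.
So is $A_6$, because $du(a,b,c)=-u(\{a,b\},c)$ for $u\in(55)$, and $\{V_3,V_4\}=V_5$.

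\medskip\noindent
\emph{Weight $8$.}
We claim that
\begin{equation}\label{eq:8}
A_8^4=dA_8^3\oplus(3346)\ ,\qquad\text{and $d$ is injective on $A_8^3$.}
\end{equation}
By Table~\ref{tab:1}, it suffices to show that $u\in A^3_8$ is zero if the components
of $du$ of types $(3355)$ and $(3445)$ vanish. There are constants
$\kappa,\lambda,\mu$ with
\begin{gather*}
u(a,c,e)=\kappa\langle\{a,c\},e\rangle\ ,\qquad
u(a,b,f)=\lambda\langle ab,f\rangle\ ,\\
u(b,b',e)=\mu\langle\{b,b'\},e\rangle\ .
\end{gather*}
The equation of type $(3355)$ is
$$
u(\{a,a'\},c,c')=2\kappa\bigl(\langle\{a,c\},\{a',c'\}\rangle
-\langle\{a',c\},\{a,c'\}\rangle\bigr)\ .
$$
Take $c=x^5$ and $c'=y^5$. For $(a,a')=(a_0,a_3)$ the expression in parentheses is
$10800$, and for $(a_1,a_2)$ it is $-30000$. As $\{a_0,a_3\}=3\{a_1,a_2\}$, this forces
$\kappa=0$. The same equation then shows that the $(455)$-component of $u$ vanishes.
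The equation of type $(3445)$ becomes
$$
\lambda\bigl(\langle ab',\{b,c\}\rangle-\langle ab,\{b',c\}\rangle\bigr)
=\mu\langle\{b,b'\},\{a,c\}\rangle\ .
$$
Take $a=x^3$ and $c=y^5$. For $(b,b')=(b_0,b_3)$ and $(b_1,b_2)$ we get
$$
-28080\,\lambda=8640\,\mu\qquad\text{and}\qquad10800\,\lambda=2880\,\mu\ .
$$
Hence $\lambda=\mu=0$, which proves \eqref{eq:8}.

Since $\theta$ is a symplectic form on a four-dimensional space, the map
$\theta\wedge\colon\La^jV_3^*\to\La^{j+2}V_3^*$ is onto for $j=1,2$. Therefore
$(33345)=\theta\wedge(345)=d\bigl(\theta\wedge(55)\bigr)$. So $H^3(A_8)=H^5(A_8)=0$, and
the dimensions $4,5,1$ show that $A_8$ is acyclic.

\medskip\noindent
\emph{Weight $10$, degrees $2$ and $6$.}
For $u\in(77)$ we have $du(a,e,f)=-u(\{a,e\},f)$, so $H^2(A_{10})=0$.

For $u\in(44444)$ we have $du(a,a',b,\dots)=-u(\{a,a'\},b,\dots)$, and $du$ has no other
component. So the line $(334444)$ consists of coboundaries. The other two summands of
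$A^6_{10}$ are $\theta\wedge(3355)$ and $\theta\wedge(3445)$. Now
$\theta\wedge(3346)\subset(333346)=0$, so \eqref{eq:8} gives
$\theta\wedge A_8^4=d(\theta\wedge A_8^3)$. Hence $H^6(A_{10})=0$.

\medskip\noindent
\emph{Weight $10$, degrees $3$ and $4$.}
The generator $v(a,c,g)=\langle ac,g\rangle$ of $(358)$ satisfies
$$
dv(a_0,a_1,b_0,y^8)=-4\,v(x^3,x^5,y^8)\neq0\ .
$$
A generator $v'$ of $(457)$ satisfies $dv'(a,a',c,f)=-v'(\{a,a'\},c,f)$, which is not
identically zero, and $dv'$ has no component of type $(3348)$. Therefore $dA_{10}^3$
projects onto $(3348)\oplus(3357)$. In particular $d$ has rank at least $2$ on the
three-dimensional space $A^3_{10}$. Since $dA^2_{10}\neq0$, we get $H^3(A_{10})=0$.

To prove $H^4(A_{10})=0$, it now suffices to show that a cocycle $u\in A^4_{10}$ without
components of types $(3348)$ and $(3357)$ is zero. We treat its four remaining
components in turn.

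\smallskip
(i) The component of type $(4446)$ vanishes by \eqref{eq:top}, since no other type
contributes to $(44444)$.

\smallskip
(ii) The component of type $(3447)$ has the form
$u(a,b,b',f)=\nu\langle\{a,\{b,b'\}\},f\rangle$. It is the only one left that
contributes to $(33347)$, and
\begin{align*}
du(a_0,a_1,a_2,b_0,y^7)&=-6\,u(a_1,b_1,b_0,y^7)+3\,u(a_0,b_2,b_0,y^7)\\
&=(-6\cdot24-3\cdot24)\,\nu\,\langle x^7,y^7\rangle\ .
\end{align*}
Hence $\nu=0$.

\smallskip
(iii) For the type $(3456)$, put $t_{ijk}=u(a_i,b_j,c_k,y^6)$. By invariance under
$x\partial_x-y\partial_y$, this vanishes unless $i+j+k=3$. No other remaining component
of $u$ contributes to $(33356)$ or $(33446)$, so the equations of these types are
\begin{gather*}
u(a,\{a',a''\},c,e)-u(a',\{a,a''\},c,e)+u(a'',\{a,a'\},c,e)=0\ ,\\
\begin{aligned}
u(a,b,\{a',b'\},e)&-u(a,b',\{a',b\},e)\\
&-u(a',b,\{a,b'\},e)+u(a',b',\{a,b\},e)=0\ .
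\end{aligned}
\end{gather*}
Evaluate the first on $(a_0,a_1,a_3,c_0,y^6)$. Evaluate the second on
$(a,a',b,b',e)=(a_0,a_i,b_0,b_{4-i},y^6)$ for $i=1,2,3$, using
$\{a_i,b_j\}=(3j-4i)c_{i+j-1}$. This gives
\begin{equation}\label{eq:t}
\begin{aligned}
3t_{300}-9t_{120}+6t_{030}&=0\ ,&\qquad
5t_{003}+4t_{030}-9t_{102}&=0\ ,\\
-2t_{003}+8t_{021}-6t_{201}&=0\ ,&
-9t_{003}+12t_{012}-3t_{300}&=0\ .
\end{aligned}
\end{equation}
Let $N=y\partial_x$, and define a linear form $L$ on cubic forms in $X,Y,Z$ by
$$
L(X^iY^jZ^k)=u(N^ix^3,N^jx^4,N^kx^5,y^6)
=\frac{3!\,4!\,5!}{(3-i)!\,(4-j)!\,(5-k)!}\;t_{ijk}\ .
$$
Since $u$ is invariant and $Ny^6=0$, the form $L$ vanishes on all multiples of $X+Y+Z$.
The equations \eqref{eq:t} say that it also vanishes on
\begin{gather*}
2X^3-XY^2+Y^3\ ,\qquad 5Z^3+10Y^3-9XZ^2\ ,\\
Z^3-4Y^2Z+6X^2Z\ ,\qquad 3Z^3-3YZ^2+10X^3\ .
\end{gather*}
After the substitution $Z=-X-Y$, the coefficients of these four cubics with respect
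to $X^3,X^2Y,XY^2,Y^3$ have determinant
$$
\begin{vmatrix}
2&0&-1&1\\
-14&-33&-24&5\\
-7&-9&1&3\\
7&-12&-15&-6
\end{vmatrix}=5400\neq0\ .
$$
Thus $L=0$, that is, $u(a,b,c,y^6)=0$ for all $a,b,c$. As $y^6$ generates $V_6$,
the component of type $(3456)$ vanishes.

\smallskip
(iv) Now $u\in(3555)$, and
\begin{equation}\label{eq:last}
0=du(a_0,a_1,b_0,c,c')=-4\,u(x^3,x^5,c,c')\ .
\end{equation}
Let $N'=x\partial_y$ and $s_{ijk}=u(x^3,N'^{\,i}y^5,N'^{\,j}y^5,N'^{\,k}y^5)$. This is
alternating in $i,j,k$, and vanishes unless $i+j+k=6$. So only $s_{015}$, $s_{024}$ and
$s_{123}$ matter. Invariance under $N'$, applied to the triples $(0,1,4)$ and $(0,2,3)$,
gives $s_{024}+s_{015}=0$ and $s_{123}+s_{024}=0$. But $s_{015}=0$ by \eqref{eq:last}.
Hence all $s_{ijk}$ vanish, and $u=0$ because $x^3$ generates $V_3$.

\smallskip
We have shown that the cohomology of $A_{10}$ is concentrated in degree $5$. Its Euler
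characteristic is $1-3+9-12+4=-1$, so $H^5(A_{10})\cong\bR$. This proves the first
assertion of the theorem.

\medskip\noindent
\emph{The three isomorphisms.}
We have $C_{-2}=\bR\,\omega$ and $C_0=\bR\oplus\bR\,\omega\wedge\theta$, both with zero
differential. So the first two maps are isomorphisms. The class $p_1$ is represented
by a non-zero multiple of $\langle\Omega\wedge\Omega\rangle$, where the curvature $\Omega$
is, up to sign, the bracket $V_1\otimes V_3\to V_2$. On $(x,y,x^3,y^3)$ this cochain is
a non-zero multiple of $\langle\{x,y^3\},\{y,x^3\}\rangle\neq0$. Thus $p_1$ spans $H^4(C_0)$.

By Theorem~\ref{th:onto}, the map $\wedge\omega\colon H^*(A_{10})\to H^{*+2}(C_8)$ is onto.
Its source is the line $H^5(A_{10})$. Its target is non-zero, since $\chi(C_8)=-1$ by the
dimension count in the next section. So it is an isomorphism, and $H^*(C_8)$ is a line
in degree $7$. By definition, $GKF$ spans this line.
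\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have just determined $H^*(C_8)$. For $1\leq w\leq7$, Theorem~\ref{th:onto} shows that
$H^*(C_w)$ is a quotient of $H^{*-2}(A_{w+2})=0$. The last assertion is the case $r=7$,
$w=14$ of Theorem~\ref{th:onto}.
\end{proof}

\section{The Euler characteristic in weight $8$}

The value $\chi(C_8)=-1$ is known from \cite{GKF}. We derive it from \eqref{eq:CG}, so that
the proof above is independent of that paper. As a graded vector space,
$$
C_8=A_8\oplus(V_1^*\otimes U_9)^{\fsp}\oplus\omega\wedge A_{10}\ .
$$
The middle summand is measured by the multiplicity of $V_1$ in each type of weight $9$.
The non-zero multiplicities are listed in Table~\ref{tab:2}, with the same convention for
subscripts as before.

\begin{table}[ht]
\caption{Multiplicities of $V_1$ in $U_9$}\label{tab:2}
\begin{tabular}{|c|l|c|}
\hline
degree & types & total\\
\hline
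$2$ & $(67)$ & $1$\\
$3$ & $(348)\ (357)_2\ (366)\ (447)\ (456)_2$ & $7$\\
$4$ & $(3347)_2\ (3356)_3\ (3446)_3\ (3455)_4\ (4445)$ & $13$\\
$5$ & $(33346)_2\ (33355)\ (33445)_5\ (34444)$ & $9$\\
$6$ & $(333345)\ (333444)$ & $2$\\
\hline
\end{tabular}
\end{table}

It follows that
$$
\chi(C_8)=\chi(A_8)-(1-7+13-9+2)+\chi(A_{10})=0-0-1=-1\ .
$$
As a check, the two tables give the dimensions $5,13,17,18,14,4$ for $C_8^3,\dots,C_8^8$,
in agreement with those recorded in \cite{KM}.

\section{Concluding remarks}

By Theorem~\ref{th:onto} and the description of $C_0$, every class of positive degree in
$H^*_{GF}(\ham_2,\fsp)$ is represented by a multiple of $\omega$. Since $\omega\wedge\omega=0$,
the product of any two such classes vanishes.

The restriction to the plane is essential in \eqref{eq:sub}. In dimension $2n$,
Kontsevich's homomorphism is multiplication by $\omega^n$, whereas the right-hand side of
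\eqref{eq:L} contains only one factor $\omega$. Finally, our arguments are purely algebraic
and do not decide whether $GKF$ is non-zero for some transversely symplectic foliation.

\end{document}
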